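\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Generators and Bilinear Equations\\ for Quantum $F$-Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
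Moriyama and Yamada attached to each class of a Picard lattice a system of divisibility conditions on polynomials in two $q$-commuting variables. For the exceptional classes they showed that the solution is produced by the Weyl group of type $E_8^{(1)}$. We solve these conditions for every class, for any numbers of points on the four boundary lines of $\mathbb P^1\times\mathbb P^1$, and for any $q$, including roots of unity. The solutions form a ring. It is generated by four boundary monomials and by one tau function for each weight of four fundamental representations of a Kac--Moody algebra. We give a basis of monomials in these generators and a complete set of relations, which are bilinear modulo the boundary monomials. The previously known tau functions come from the extremal weights, and they never suffice when the Weyl group is infinite.
\end{abstract}

\section{Introduction}\label{s1}

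Discrete Painlev\'e equations arise from birational actions of affine Weyl groups, and tau functions turn these into actions on polynomials~\cite{Tsuda}. Following Kuroki's quantization of tau functions~\cite{Kuroki}, Moriyama and Yamada~\cite{MY} developed this picture for variables with $yx=qxy$, in the types $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. To each class $\lambda$ of the Picard lattice they attached two conditions $(x)_\lambda$, $(y)_\lambda$ on a polynomial $F(x,y)$. Their main result \cite[Theorem~4.4]{MY} has two parts. The Weyl group permutes the solution spaces; and if $\lambda$ is in the orbit of an exceptional class, the unique normalized solution is obtained from $F=1$ by the group action. They also found bilinear equations among the resulting tau functions and compared them with a Pl\"ucker embedding.

That theorem does not determine the solutions for a general class, nor all the relations among them. We settle both questions. The solutions for all classes together form a ring $R$, a quantum version of the Cox ring. For arbitrary numbers of points, hence also for indefinite Weyl groups, and over any integral domain in which $q$ is a unit, we prove the following.
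\begin{itemize}\itemsep=0pt
\item $R$ is generated by four monomials $\Delta_S$ and by elements $\tau(a)$, where $a$ runs over the weights of four fundamental representations. No $\tau(a)$ can be omitted. The tau functions constructed by the theorem of~\cite{MY} are those with $a$ extremal.
\item Every solution space has a basis of monomials in these generators (Theorem~\ref{main}).
\item Apart from $q$-commutation rules, the equations for the products of two generators imply all relations (Theorem~\ref{pres}).
\end{itemize}

For del Pezzo surfaces and $q=1$, generation in degree one is due to Batyrev and Popov~\cite{BP}. Their conjecture that the relations are quadratic was completed in~\cite{SX,TVV}. The link with weights of representations appears in \cite{BP,SS,LZ} for finite root systems. Our results are the analogue for infinite Weyl groups, where the ring is not finitely generated. To our knowledge they are new even at $q=1$.

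Three other lines of work are close to ours. First, $R$ is a quantum upper bound in the sense of Berenstein and Zelevinsky~\cite{BZ}, and its Weyl group symmetry is a form of their mutation invariance; for the relation with Cox rings see~\cite{GHK}. Second, theta functions give canonical bases in related settings \cite{DM,KW}. In particular Keel and White~\cite{KW} treat the commutative Cox ring of a Looijenga pair with affine interior, a hypothesis that fails whenever the Weyl group is infinite. Third, Rains~\cite{Rains} realizes morphisms between line bundles on noncommutative rational surfaces as difference operators, and computes their dimensions. We therefore claim no novelty for the symmetry or for the dimension count, although we prove both. The new results are the generators, the monomial basis and the relations.

The paper is arranged as follows. Section~\ref{section2} constructs the ring and the Weyl group action. Section~\ref{section3} describes the relevant classes as weights, and Section~\ref{section4} shows that solutions can be prescribed on the boundary of their rectangle of exponents. The main theorem is in Section~\ref{section5} and the relations are in Section~\ref{section6}. Section~\ref{section7} lists what remains open, and Appendix~\ref{sectionA} specializes to the four affine cases.

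We close this section by fixing the configuration. Let $I=I_1\sqcup I_2\sqcup I_3\sqcup I_4$, where the $I_S$ are nonempty finite ordered sets and $S$ is taken modulo $4$. They label points on the lines $y=0$, $x=\infty$, $y=\infty$, $x=0$, respectively. The Picard lattice $P$ consists of the classes
\[
\lambda=d_1H_1+d_2H_2-\sum_{k\in I}m_kE_k,\qquad
\lambda\cdot\lambda'=d_1d_2'+d_2d_1'-\sum_k m_km_k'.
\]
The pairing has signature $(1,|I|+1)$. The boundary classes and boundary degrees are
\[
D_S=\begin{cases}H_2-\sum_{k\in I_S}E_k&(S=1,3),\\ H_1-\sum_{k\in I_S}E_k&(S=2,4),\end{cases}
\qquad D=\sum_SD_S,\qquad \ell_S(\lambda)=\lambda\cdot D_S,\qquad \ell(\lambda)=\lambda\cdot D.
\]
With $k_S=\min I_S$, the simple roots are
\[
\alpha_1=H_1-E_{k_1}-E_{k_3},\qquad \alpha_2=H_2-E_{k_2}-E_{k_4},\qquad E_k-E_{k^+},
\]
where $k^+$ is the successor of $k$ in the same $I_S$. The Dynkin diagram has two adjacent central nodes $\alpha_1,\alpha_2$ and four arms. Arm $S$ has $|I_S|-1$ nodes; arms $1,3$ are attached to $\alpha_1$ and arms $2,4$ to $\alpha_2$. The Weyl group $W$ is generated by the reflections $s_\alpha\lambda=\lambda+(\lambda\cdot\alpha)\alpha$ in the simple roots, and it fixes each $D_S$. The $E_8^{(1)}$ configuration of~\cite{MY} is
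\[
I_1=\{1,\dots,6\},\qquad I_2=\{10\},\qquad I_3=\{7,8,9\},\qquad I_4=\{11\}.
\]

\section{Quantum representation}\label{section2}

Let $\Bbbk$ be a commutative integral domain and $q\in\Bbbk$ a unit. Examples are $\Bbbk=\Z[q^{\pm1}]$, and $\Bbbk=\mathbb C$ with any $q\ne0$. Put $A=\Bbbk[h_1^{\pm1},h_2^{\pm1},e_k^{\pm1}]$ and
\[
e^\lambda=h_1^{d_1}h_2^{d_2}\prod_ke_k^{-m_k},\qquad
\tau^\lambda=\sigma_1^{d_1}\sigma_2^{d_2}\prod_k\tau_k^{-m_k}.
\]
Let $\T$ be the quantum torus generated by $A$ and the invertible elements $x,y,\sigma_1,\sigma_2,\tau_k$, whose only nontrivial commutation relations are
\[
yx=qxy,\qquad \tau^\lambda e^\mu=q^{\lambda\cdot\mu}e^\mu\tau^\lambda .
\]
It is a domain. All $A$-modules below are left modules. For $k\in I_1,I_2,I_3,I_4$ we put, respectively,
\[
z_k=x/e_k,\qquad z_k=h_2y/e_k,\qquad z_k=e_kx/h_1,\qquad z_k=e_ky .
\]
For $F=\sum c_{ij}x^iy^j$ we call $\sum_ic_{ij}x^i$ its $j$-th \emph{row} and $\sum_jc_{ij}y^j$ its $i$-th \emph{column}.

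\begin{Definition}[\cite{MY}]\label{defL}
$L_\lambda$ is the module of all $F=\sum c_{ij}x^iy^j$ with $c_{ij}\in A$, $0\le i\le d_1$, $0\le j\le d_2$, satisfying the following conditions. Empty products are $1$.
\begin{itemize}\itemsep=0pt
\item[$(x)_\lambda$] The $i$-th column is divisible by
$\displaystyle\chi_i^\lambda(y)=\prod_{k\in I_4}\prod_{t=i}^{m_k-1}(1+q^tz_k)\prod_{k\in I_2}\prod_{t=d_1-m_k}^{i-1}(1+q^tz_k)$.
\item[$(y)_\lambda$] The $j$-th row is divisible by
$\displaystyle\rho_j^\lambda(x)=\prod_{k\in I_1}\prod_{t=j-m_k}^{-1}(1+q^tz_k)\prod_{k\in I_3}\prod_{t=0}^{j-d_2+m_k-1}(1+q^tz_k)$.
\end{itemize}
We put $R_\lambda=L_\lambda\tau^\lambda$ and $R=\bigoplus_{\lambda\in P}R_\lambda\subset\T$.
\end{Definition}

The \emph{sides} $1,2,3,4$ of $F\tau^\lambda$ are row $0$, column $d_1$, row $d_2$ and column $0$ of $F$. Its \emph{corner coefficients} are $c_{00}$, $c_{d_10}$, $c_{d_1d_2}$, $c_{0d_2}$. If $R_\lambda\ne0$, then $d_1,d_2\ge0$, and a nonzero row or column shows that $m_k\le d_1+d_2$. Hence the \emph{height} $|\lambda|=(|I|+1)(d_1+d_2)-\sum_km_k$ satisfies
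\begin{equation}\label{height}
R_\lambda\ne0,\ \lambda\ne0\quad\Longrightarrow\quad|\lambda|>0 .
\end{equation}
The boundary monomials are
\[
\Delta_1=y\tau^{D_1},\qquad\Delta_2=\tau^{D_2},\qquad\Delta_3=\tau^{D_3},\qquad\Delta_4=x\tau^{D_4}.
\]
They commute with each other, except that $\Delta_1\Delta_4=q\Delta_4\Delta_1$.

\begin{Lemma}\label{ring}
$R$ is a ring containing the $\Delta_S$ and the $\tau_k$. We have $R\Delta_S=\Delta_SR$. For any set $T$ of sides, the elements of $R_\lambda$ whose sides in $T$ vanish are those of $R_\lambda\cap R\prod_{S\in T}\Delta_S$.
\end{Lemma}

\begin{proof}
Let $\T_k^0$ be the subring generated by $A$, the $\Delta_S^{\pm1}$ and the $\tau_l^{\pm1}$ with $l\neq k$. Then $\T=\bigoplus_n\T_k^0\tau_k^{-n}$, and $x^iy^j\tau^\lambda$ lies in the summand with $n=n_k$, where
\begin{equation}\label{nk}
n_k=m_k-j,\qquad m_k-d_1+i,\qquad m_k-d_2+j,\qquad m_k-i
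\end{equation}
for $k\in I_1,I_2,I_3,I_4$. The element $z_k$ is central in $\T^0_k$. Put $\tau_k'=\tau_k^{-1}(1+z_k)$ for $k\in I_1\cup I_2$, and $\tau_k'=(1+z_k)\tau_k^{-1}$ for $k\in I_3\cup I_4$. Both $\tau_k$ and $\tau'_k$ normalize $\T_k^0$, and $\tau_k\tau_k',\tau_k'\tau_k\in\T_k^0$. So
\[
\T_k=\bigoplus_{n\ge0}\T_k^0\tau_k^n\oplus\bigoplus_{n>0}\T_k^0(\tau_k')^n
\]
is a ring. In the two cases, $(\tau_k')^n$ equals $\prod_{t=-n}^{-1}(1+q^tz_k)\tau_k^{-n}$ and $\prod_{t=0}^{n-1}(1+q^tz_k)\tau_k^{-n}$. For $k\in I_2\cup I_4$, moving $x^i$ to the left of this product shifts $t$ by $i$. Thus $F\tau^\lambda\in\T_k$ exactly when the rows or columns of $F$ are divisible by those factors in Definition~\ref{defL} which contain $z_k$.

Factors with different $k$ are coprime over the fraction field of $A$, and their leading coefficients are units. Therefore
\begin{equation}\label{upper}
R=\T^+\cap\bigcap_k\T_k,
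\end{equation}
where $\T^+$ is spanned by the monomials with $0\le i\le d_1$, $0\le j\le d_2$. This $\T^+$ is the ring generated by $A$, the $\Delta_S$ and the $\tau_k^{\pm1}$, and the exponents of $\Delta_1,\dots,\Delta_4$ in $x^iy^j\tau^\lambda$ are $j$, $d_1-i$, $d_2-j$, $i$. Since each $\Delta_S$ is invertible in every $\T_k$, the lemma follows.
\end{proof}

A corner coefficient of a product $F\tau^\lambda\cdot F'\tau^{\lambda'}$ is the product of the corresponding corner coefficients of the factors, up to a power of $q$ and the substitution $e^\mu\mapsto q^{\lambda\cdot\mu}e^\mu$ in the second. So the property that all four corner coefficients are units is preserved by products.

We next define the reflections. For $\alpha=E_k-E_{k^+}$, the map $s_\alpha$ exchanges the indices $k,k^+$ of $e$ and $\tau$. For $\alpha=\alpha_1$, write $s=s_\alpha$, $k=k_1$, $l=k_3$. Define $(z)_n$ for $n\in\Z$ by $(z)_0=1$ and $(z)_{n+1}=(z)_n(1+q^nz)$. On rational functions $f(x)$ over $A$, let $s$ act by $e^\mu\mapsto e^{s\mu}$ and $x\mapsto x$; this exchanges $z_k$ and $z_l$. With $n_k,n_l$ as in~\eqref{nk}, put
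\begin{equation}\label{sdef}
s\big(f(x)\,y^j\tau^\lambda\big)=s(f)\,\frac{(z_l)_{-n_k}}{(z_k)_{n_l}}\,y^j\tau^{s\lambda}.
\end{equation}
Finally, let $\iota$ be the anti-isomorphism
\[
x\leftrightarrow y,\qquad\sigma_1\leftrightarrow\sigma_2,\qquad h_1\leftrightarrow h_2^{-1},\qquad e_k\mapsto e_k^{-1},\qquad\tau_k\mapsto\tau_k
\]
between our configuration and the one with $I_1\leftrightarrow I_4$, $I_2\leftrightarrow I_3$. It respects $z_k$ and $\tau_k'$ and permutes the $\Delta_S$ accordingly, so it respects $R$ by~\eqref{upper}. We put $s_{\alpha_2}=\iota s_{\alpha_1}\iota$. For $E_8^{(1)}$, the maps $s_{\alpha_1}$ and $s_{\alpha_2}$ are $s_3$ and $s_0$ of~\cite{MY}.

The following is the first part of \cite[Theorem~4.4]{MY} in our generality. The proof avoids infinite $q$-products, so it applies at roots of unity.

\begin{Theorem}\label{cov}
These maps define an action of $W$ on the ring $R$, with $w(R_\lambda)=R_{w\lambda}$, $w(e^\mu)=e^{w\mu}$ and $w(\Delta_S)=\Delta_S$. The action preserves the condition $F(0,0)=1$, and the condition that all four corner coefficients are units.
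\end{Theorem}

\begin{proof}
Among the generators only $s=s_{\alpha_1}$ needs proof. The monomial $M=y^j\tau^{s\lambda}$ satisfies $Mz_k=q^{n_l}z_kM$ and $Mz_l=q^{-n_k}z_lM$. Together with $(z)_{m+n}=(z)_m(q^mz)_n$, this shows that~\eqref{sdef} is multiplicative. Passing from $\lambda$ to $s\lambda$ replaces $(n_k,n_l)$ by $(-n_l,-n_k)$, so $s^2=1$. Each $\Delta_S$ has $n_k=n_l=0$ and is fixed.

\emph{Rows.} Write $n_+=\max(n,0)$. The part of $\rho_j^\lambda$ that involves $z_k$ and $z_l$ is $(z_l)_{(n_l)_+}/(z_k)_{-(n_k)_+}$, and the other factors are fixed by $s$. From $(z)_n=(z)_{n_+}(z)_{-(-n)_+}$ we get
\[
\frac{(z_k)_{(n_l)_+}}{(z_l)_{-(n_k)_+}}\cdot\frac{(z_l)_{-n_k}}{(z_k)_{n_l}}
=\frac{(z_l)_{(-n_k)_+}}{(z_k)_{-(-n_l)_+}} .
\]
Hence $s(\rho_j^\lambda y^j\tau^\lambda)=\rho_j^{s\lambda}y^j\tau^{s\lambda}$. The degree in $x$ grows by $-n_k-n_l=\lambda\cdot\alpha_1$, and so does $d_1$. Therefore $s(R_\lambda)$ consists of polynomials of the right bidegree satisfying $(y)_{s\lambda}$. The fraction in~\eqref{sdef} equals $1$ at $x=0$, and its leading coefficient at $x=\infty$ is a unit. This gives the assertions on corners.

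\emph{Columns.} Fix $k'\in I_2\cup I_4$. Put $\xi=x$ if $k'\in I_4$ and $\xi=x^{-1}$ if $k'\in I_2$, so that $\xi\in\T^0_{k'}\tau_{k'}$. The ring $\T_{k'}$ is graded by the power of $x$. Let $\widehat\T_{k'}$ be the ring of formal Laurent series in $\xi$ whose homogeneous terms lie in $\T_{k'}$. It contains $A[[\xi]]$, and $\widehat\T_{k'}\cap\T=\T_{k'}$. We expand~\eqref{sdef} in $\xi$ and check on generators that $s(\T_{k'})\subset\widehat\T_{k'}$.

The map $s$ preserves $A$ and fixes the $\Delta_S$ and all $\tau$ variables indexed by $I\setminus\{k,l\}$. Each of
\[
s(\tau_k)=(1+z_l)\tau^{H_1-E_l},\qquad s(\tau_l)=(1+q^{-1}z_k)\tau^{H_1-E_k}
\]
is a unit of $A[[\xi]]$ times an invertible monomial of $\T^0_{k'}$. Finally $s(z_{k'})=\phi z_{k'}$, where
\[
\phi=\frac{1+z_l}{1+z_k}\quad(k'\in I_4),\qquad \phi=\frac{1+z_l^{-1}}{1+z_k^{-1}}\quad(k'\in I_2).
\]
In both cases $\phi\in1+\xi A[[\xi]]$. Since $\xi\tau_{k'}^{-1}\in\T_{k'}^0$, we get $s(\tau'_{k'})-\tau'_{k'}\in\widehat\T_{k'}$. Thus the elements of $s(R_\lambda)$ satisfy $(x)_{s\lambda}$ as well.

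\emph{Group relations.} Suppose a word in the reflections acts trivially on $P$. It fixes $A$ and the $\Delta_S$. It also fixes each $\tau_k$, because $R_{E_k}=A\tau_k$ and the normalization is preserved. Any element of $R$, multiplied by a suitable monomial in the $\tau_k$, is a polynomial in these elements. Hence the word acts trivially on $R$.
\end{proof}

\section{Weights}\label{section3}

Let $Q_+$ be the monoid generated by the simple roots. A class is \emph{dominant} if it pairs nonnegatively with all simple roots. For dominant $\Lambda\in P$, take the irreducible highest weight module with labels $\Lambda\cdot\alpha$ over the Kac--Moody algebra of our diagram. We write its weights as classes: the highest weight minus $\gamma$ is recorded as $\Lambda+\gamma$. This defines a set $\wt(\Lambda)\subset\Lambda+Q_+$. Call $\Lambda+\gamma$, with $\gamma\in Q_+$, \emph{nondegenerate} for $\Lambda$ if every connected component of $\supp\gamma$ contains a simple root $\alpha$ with $\Lambda\cdot\alpha>0$. We use the following standard facts \cite[Chapters 3, 9 and \S11.2]{Kac}.
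\begin{itemize}\itemsep=0pt
\item[(K1)] $\wt(\Lambda)$ is $W$-stable. If $\nu\in\wt(\Lambda)$, $\alpha$ is simple and $\pm\nu\cdot\alpha>0$, then $\nu\pm\alpha\in\wt(\Lambda)$. If $\nu\in\wt(\Lambda)$ and $\nu\ne\Lambda$, then $\nu-\alpha\in\wt(\Lambda)$ for some simple $\alpha$.
\item[(K2)] Every element of $\wt(\Lambda)$ is nondegenerate. Every dominant nondegenerate class lies in $\wt(\Lambda)$.
\item[(K3)] $\wt(\Lambda+\Lambda')\subset\wt(\Lambda)+\wt(\Lambda')$.
\end{itemize}
The class $\Lambda_S=E_{\max I_S}$ is the fundamental weight for the end of arm $S$, or for the central node if that arm is empty. Put
\[
\G_S=\wt(\Lambda_S),\qquad\G=\bigsqcup_S\G_S,\qquad \E=\bigsqcup_SW\Lambda_S=W\{E_k\mid k\in I\}.
\]
Every $a\in\G_S$ has $\ell_{S'}(a)=\delta_{SS'}$.

Call $N\in P$ \emph{nef} if $N\cdot E\ge0$ for all $E\in\E$ and $\ell_S(N)\ge0$ for all $S$. Let $C$ be the set of dominant nef classes. The set $\E$ contains $H_1-E_k$ for $k\in I_1\cup I_3$ and $H_2-E_k$ for $k\in I_2\cup I_4$. So a nef class satisfies
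\begin{equation}\label{mbound}
0\le m_k\le d_2\quad(k\in I_1\cup I_3),\qquad 0\le m_k\le d_1\quad(k\in I_2\cup I_4).
\end{equation}
Every nef class is conjugate to one in $C$: minimize $d_1+d_2$ over its orbit, and then sort the multiplicities. For $N\in C$, dominance allows us to choose integers $c_S\ge\max_{k\in I_S}m_k$ with $c_1+c_3=d_2$ and $c_2+c_4=d_1$. Then
\begin{equation}\label{dec}
N=\sum_Sc_SD_S+\sum_S\sum_{k\in I_S}(c_S-m_k)E_k,\qquad\text{and so}\qquad N^2\ge\sum_Sc_S\,\ell_S(N)\ge0 .
\end{equation}

\begin{Definition}
A pair $a,b\in\G$ is \emph{incompatible} if $a\in\G_S$ and $b\in\G_{S+2}$ for some $S$, and $a\cdot b>0$. Otherwise it is \emph{compatible}. Let $\M$ be the set of classes that can be written as a sum of elements of $\G$, but not as such a sum containing an incompatible pair. In particular $0\in\M$ and $\G\subset\M$.
\end{Definition}

\begin{Proposition}\label{weights}
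\begin{enumerate}\itemsep=0pt
\item[$(1)$] Every $a\in\G\setminus\E$ is nef and has $a^2>0$.
\item[$(2)$] A pair $a\in\G_S$, $b\in\G_{S+2}$ is incompatible if and only if $a+b$ is nef.
\item[$(3)$] Every nef class $N$ with $\ell(N)>0$ is a sum of elements of $\G$.
\item[$(4)$] If moreover $\ell_S(N)>0$ and $\ell_{S+2}(N)>0$ for some $S$, the sum can be chosen to contain an incompatible pair.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $a=\Lambda_S+\gamma\in\G_S$ we have $a\cdot\Lambda_{S'}=-\delta_{SS'}+\gamma\cdot\Lambda_{S'}$. By nondegeneracy this is nonnegative unless $a=\Lambda_{S'}$. Applying $W$, we find that $a\cdot E\ge0$ for all $a\in\G$, $E\in\E$ with $a\ne E$. So $a\in\G\setminus\E$ is nef. Its square is nonnegative by~\eqref{dec}, and odd because $\lambda^2\equiv\ell(\lambda)\bmod 2$. This proves (1).

For (2), the class $a+b$ is nef exactly when it pairs nonnegatively with those of $a,b$ that lie in $\E$. If one of them does, this means $a\cdot b\ge1$. If neither does, then $a+b$ is nef, and $a\cdot b>0$ because $a,b$ lie in the same half of the open light cone.

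For (3) and (4) we may assume $N\in C$. Put $\Lambda=\sum_S\ell_S(N)\Lambda_S$. Then
\[
N-\Lambda=d_1\alpha_1+d_2\alpha_2+\sum_S\ \sum_{k\in I_S,\ k<\max I_S}\Big(\ell_S(N)+\sum_{l\in I_S,\ l>k}m_l\Big)(E_k-E_{k^+}).
\]
The coefficients are nonnegative and weakly decrease from each central node along its arms. So the support is connected. If $\ell_S(N)>0$, it contains arm $S$ and its central node. Hence $N\in\wt(\Lambda)$ by (K2), and (K3) gives (3).

For (4), take $S=1$; the other case is symmetric. The class $H_1-\Lambda_1-\Lambda_3$ is the sum of $\alpha_1$ and all nodes of arms $1$ and $3$. The class $\Lambda'=\Lambda+H_1-\Lambda_1-\Lambda_3$ is dominant, and $N-\Lambda'\in Q_+$ again has connected or empty support. If $d_2>0$, this support contains $\alpha_2$, and $\Lambda'\cdot\alpha_2>0$. If $d_2=0$, then $N=d_1H_1$. In that case either $N=\Lambda'$, or $d_1\ge2$ and the support contains the node dual to $\Lambda_1$, which pairs positively with $\Lambda'$. So $N\in\wt(\Lambda')$.

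By (K3), $N$ is the sum of some $f\in\wt(H_1)$ and of elements of $\G$. All conjugates of $f$ lie in $H_1+Q_+$, so they pair nonnegatively with every $\Lambda_S$. Thus $f$ is nef, with boundary degrees $(1,0,1,0)$. By (3) and (2), it is the sum of an incompatible pair.
\end{proof}

\section{Extension from the boundary}\label{section4}

Let $N$ be nef. By~\eqref{mbound}, the condition on side $S$ of an element of $L_N$ says that this side has the form
\begin{equation}\label{side}
\phi_Sf_S,\qquad\deg f_S\le\ell_S(N).
\end{equation}
Here $\phi_S$ is one of $\rho_0^N,\chi_{d_1}^N,\rho_{d_2}^N,\chi_0^N$, and its lowest and highest coefficients are units. A \emph{boundary datum} is a polynomial supported on the boundary of the rectangle $[0,d_1]\times[0,d_2]$ whose four sides have the form~\eqref{side}. Put
\[
g(\lambda)=1+\tfrac12\lambda\cdot(\lambda-D)=(d_1-1)(d_2-1)-\sum_k\tfrac12m_k(m_k-1).
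\]
For a homomorphism from $A$ to a field $\F$, let $L_\lambda(\F)$ be the space of solutions of the specialized conditions. The next lemma adapts Ramanujam's connectedness argument~\cite{Ram}. See~\cite{Har} for linear systems on commutative anticanonical surfaces.

\begin{Lemma}\label{vanish}
If $N\in C$ and $N^2>0$, then $\dim L_{N-D}(\F)\le g(N)$ for every specialization.
\end{Lemma}

\begin{proof}
We claim that for any $\lambda$, and any $Z$ among the $D_S$ and $E_k$,
\begin{equation}\label{step}
\dim L_\lambda(\F)\le\dim L_{\lambda-Z}(\F)+(\lambda\cdot Z+1)_+ .
\end{equation}
Passing from $\lambda$ to $\lambda-E_k$ adds one linear factor to the divisors of at most $(m_k+1)_+$ rows or columns. This proves~\eqref{step} for $Z=E_k$. For $Z=D_S$, side $S$ ranges over a space of dimension at most $(\ell_S(\lambda)+1)_+$. The solutions with vanishing side $S=1,2,3,4$ are those of $L_{\lambda-D_S}(\F)$ multiplied on the right by $y,1,1,x$, respectively. Indeed,
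\[
\rho^\lambda_{j+1}=\rho_j^{\lambda-D_1},\qquad\chi_i^\lambda=\chi_i^{\lambda-D_2},\qquad\rho_j^\lambda=\rho_j^{\lambda-D_3},\qquad\chi^\lambda_{i+1}(y)=\chi_i^{\lambda-D_4}(qy),
\]
and in each case the divisors in the other direction are unchanged. This proves~\eqref{step}.

By~\eqref{dec}, $N=Z_1+\dots+Z_n$ with each $Z_t$ among the $D_S$ and $E_k$. Split this sum into two nonempty parts $Y$ and $Y'$; they are nonzero by~\eqref{height}. Suppose $Y\cdot Y'\le0$. Since $N$ is nef, $Y^2=N\cdot Y-Y\cdot Y'\ge0$, and likewise $Y'^2\ge0$. Both classes pair nonnegatively with $H_1+H_2$, so they lie in the same half of the closed light cone. Then $Y\cdot Y'\le0$ forces $Y^2=Y'^2=Y\cdot Y'=0$, contrary to $N^2>0$. Hence $Y\cdot Y'\ge1$ for every splitting.

We can therefore order the summands so that $Y_t=Z_1+\dots+Z_t$ satisfies $Y_{t-1}\cdot Z_t\ge1$ for all $t\ge2$. Since $Z_t\cdot(Z_t-D)=-2$, we have $g(Y_1)=0$ and
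\[
(Y_t-D)\cdot Z_t+1=Y_{t-1}\cdot Z_t-1=g(Y_t)-g(Y_{t-1})\ge0 .
\]
Also $L_{Y_1-D}(\F)=0$, because the bidegree is negative. Now apply~\eqref{step} to $\lambda=Y_t-D$, $Z=Z_t$ for $t=2,\dots,n$.
\end{proof}

\begin{Proposition}\label{ext}
If $N\in C$ and $N^2>0$, every boundary datum extends to an element of $L_N$. If moreover $\ell(N)>0$, then
\begin{equation}\label{rank}
\rk L_N=\ell(N)+g(N)=(d_1+1)(d_2+1)-\sum_k\tfrac12m_k(m_k+1).
\end{equation}
\end{Proposition}

\begin{proof}
We have $d_1,d_2\ge1$. Take a polynomial supported in the interior of the rectangle, and reduce each inner row modulo $\rho_j^N$ and each inner column modulo $\chi_i^N$. This defines a map $\Phi$ of free $A$-modules. The source has rank $(d_1-1)(d_2-1)$. By~\eqref{mbound}, the target has rank $\sum_km_k(m_k-1)/2$. Over any residue field $\F$ of $A$, the kernel is isomorphic to $L_{N-D}(\F)$. By Lemma~\ref{vanish}, its dimension is at most the difference $g(N)$ of the two ranks. So $\Phi$ is surjective over every residue field, and hence over $A$. The remainders of the inner rows and columns of a boundary datum can thus be cancelled by interior terms.

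Boundary data are described by the $\ell(N)+4$ coefficients of the $f_S$. Each corner imposes one constraint, which identifies extreme coefficients of two adjacent $f_S$ up to a unit. Call a maximal set of coefficients linked by these constraints a \emph{block}. If $\ell(N)>0$, the four constraints form no closed cycle. There are then $\ell(N)$ blocks, and the module of boundary data has a basis with one element for each block. This gives~\eqref{rank}.
\end{proof}

\section{The $F$-polynomials}\label{section5}

We first extend the tau functions of~\cite{MY} from the extremal weights to all weights.

\begin{Proposition}\label{gen}
For each $a\in\G$ there is an element $\tau(a)=F_a(x,y)\tau^a\in R_a$ such that $F_a(0,0)=1$, all four corner coefficients are units, and $\tau(a)$ commutes with every $\Delta_S$. For $a=wE_k$ we have $\tau(a)=w(\tau_k)$ and $R_a=A\tau(a)$. If $\Bbbk$ contains $\mathbb Q$, the elements can be chosen so that $w(\tau(a))=\tau(wa)$ for all $w\in W$ and $a\in\G$.
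\end{Proposition}

\begin{proof}
For $a\in\E$ everything follows from Theorem~\ref{cov} and $R_{E_k}=A\tau_k$. Otherwise we may assume $a\in C$, and $a^2>0$ by Proposition~\ref{weights}. Since $\ell(a)=1$, there is a single block. So Proposition~\ref{ext} gives a solution with constant term $1$, and every such solution has unit corner coefficients.

Grade $\T$ by $\Z^4$, giving $e^\mu$, $x$, $y$, $\tau^\lambda$ the degrees $(\ell_S(\mu))_S$, $(1,0,0,0)$, $(0,0,0,-1)$, $0$. Conjugation by $\Delta_S$ multiplies an element of degree $(u_1,\dots,u_4)$ by $q^{u_S}$. All $z_k$ have degree $0$, so $R$ is graded by~\eqref{upper}. The component of degree $0$ of our solution has the required properties.

The stabilizer of $a$ is finite, because $a^\perp$ is negative definite. If $\Bbbk\supset\mathbb Q$, we average over it before transporting $\tau(a)$ along the orbit.
\end{proof}

Fix such elements. For each $\mu\in\M$, fix any expression $\mu=a_1+\dots+a_r$ with $a_i\in\G$, and put
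\[
\tau[\mu]=\tau(a_1)\cdots\tau(a_r).
\]
Here $r=\ell(\mu)$ and $\tau[0]=1$. For $\bp\in\Z_{\ge0}^4$ put $\Delta^\bp=\Delta_1^{p_1}\Delta_2^{p_2}\Delta_3^{p_3}\Delta_4^{p_4}$ and $D_\bp=\sum_Sp_SD_S$. Let $V=\sum_SR\Delta_S$, which is a two-sided ideal. We can now state the main theorem.

\begin{Theorem}\label{main}
For every $\lambda\in P$, the solution module $R_\lambda=L_\lambda\tau^\lambda$ of the conditions $(x)_\lambda$, $(y)_\lambda$ is free over $A$, with basis
\begin{equation}\label{basis}
\tau[\mu]\,\Delta^\bp\qquad\big(\mu\in\M,\quad\bp\in\Z_{\ge0}^4,\quad\mu+D_\bp=\lambda\big).
\end{equation}
Modulo $V$, a product $\tau(a_1)\cdots\tau(a_r)$ with $a_1+\dots+a_r=\mu$ is a unit multiple of $\tau[\mu]$ if $\mu\in\M$, and is zero otherwise.
\end{Theorem}

\begin{Remark}
The index set in~\eqref{basis} does not depend on $\Bbbk$ or $q$. For $\Bbbk=\mathbb C$ and $q=1$, the conditions prescribe multiplicities at points in generic position on the four lines. So for every $\lambda$ and every $q$, the rank of $L_\lambda$ is that of the classical linear system. For $\lambda\in\E$ the basis is the single element $w(\tau_k)$, which is the second part of \cite[Theorem~4.4]{MY}.
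\end{Remark}

\begin{Example}
In type $E_8^{(1)}$, let $\lambda=H_1+H_2-E_{10}-E_{11}$. The basis is
\[
\tau(H_2-E_{11})\Delta_2=(1+e_{11}y)\tau^\lambda,\qquad
\tau(H_2-E_{10})\Delta_4=x\Big(1+\frac{h_2}{e_{10}}y\Big)\tau^\lambda .
\]
These span the two-parameter family of \cite[Example~4.6]{MY}.
\end{Example}

Write $V_S(\lambda)=R_{\lambda-D_S}\Delta_S$ and $V(\lambda)=\sum_SV_S(\lambda)$. The theorem will follow from the next lemma.

\begin{Lemma}\label{key}
If $\lambda\in\M$, then $V(\lambda)$ is the kernel of one of the corner coefficients on $R_\lambda$. If $\lambda\notin\M$, then $V(\lambda)=R_\lambda$. In both cases
\begin{equation}\label{IE}
\rk V(\lambda)=\sum_{\emptyset\ne T\subset\{1,2,3,4\}}(-1)^{|T|+1}\rk\bigcap_{S\in T}V_S(\lambda).
\end{equation}
\end{Lemma}

\begin{proof}
Equation~\eqref{IE} holds if one of the $V_S(\lambda)$ contains the others. It also holds if, modulo their common intersection, they are spanned by subsets of a single basis. We first consider a class $N$ with $N\cdot E\ge0$ for all $E\in\E$. There are three cases.

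\medskip\noindent\emph{Case 1: $\ell_S(N)<0$ for some $S$.}
Side $S$ must vanish for reasons of degree, so $V_S(N)=R_N$.

\medskip\noindent\emph{Case 2: $N$ is nef and $\ell_S(N)=\ell_{S+1}(N)=0$ for some $S$.}
By~\eqref{side}, each of the sides $S$ and $S+1$ vanishes if and only if one of its two corner coefficients does. Hence $V_S(N)=V_{S+1}(N)$ is the kernel of the coefficient at their common corner. It contains the other two submodules, since each remaining side shares a corner with one of these two.

Suppose in addition that $\ell(N)=0$ and $N\ne0$; call this \emph{Case 2a}. All $f_S$ are then constants. Computing $c_{d_1d_2}$ from $c_{00}$ along the two routes round the rectangle gives
\[
\big(1-q^{N^2/2}e^N\big)c_{00}=0 .
\]
So all corner coefficients vanish, and $V_S(N)=R_N$. We call the rest of Case 2 \emph{Case 2b}.

\medskip\noindent\emph{Case 3: $N$ is nef and $\ell_S(N),\ell_{S+2}(N)>0$ for some $S$.}
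By Theorem~\ref{cov} and the symmetry $\iota$, we may assume $N\in C$ and $S=1$. If $d_2=0$, then $N=d_1H_1$ with $d_1\ge1$. The monomials $x^i\tau^N$ form a basis of $R_N$, and each $V_{S'}(N)$ is spanned by some of them. Each monomial lies in $V_2(N)$ or $V_4(N)$.

If $d_2>0$, then $N^2\ge c_1+c_3>0$ by~\eqref{dec}. By Proposition~\ref{ext}, $R_N/\bigcap_{S'}V_{S'}(N)$ is the module of boundary data, with its basis indexed by blocks. The image of $V_{S'}(N)$ is spanned by the blocks containing no coefficient of $f_{S'}$. A block meeting all four sides would have to pass through two adjacent sides of boundary degree zero, and there are no such sides. So for either value of $d_2$ we have $V(N)=R_N$, and~\eqref{IE} holds.

\medskip
Now let $\lambda$ be arbitrary. Products of the $\tau(a)$ have unit corner coefficients. So if $R_\lambda=0$, then $\lambda\notin\M$ and there is nothing to prove. Assume $R_\lambda\ne0$.

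If $\lambda\cdot E<0$ for some $E\in\E$, then right multiplication by $\tau(E)$ is an isomorphism $R_{\lambda-E}\to R_\lambda$ that carries $V_S(\lambda-E)$ onto $V_S(\lambda)$. For $E=E_k$ this is clear, since neither $m_k<0$ nor $m_k+1\le0$ imposes a condition. The general case follows by applying $W$. This isomorphism multiplies corner coefficients by units. By~\eqref{height}, finitely many such steps lead to a class $N$ as above, with $\lambda-N$ a sum of elements of $\E$. The conclusions obtained for $N$, including~\eqref{IE}, carry over to $\lambda$. It remains to show that $\lambda\in\M$ exactly in Case 2b.

In Cases 1 and 2a, one side vanishes on all of $R_\lambda$. So $R_\lambda$ contains no product of the $\tau(a)$, and $\lambda\notin\M$. In Case 3, Proposition~\ref{weights}(4) gives $\lambda\notin\M$. In Case 2b, $\lambda$ is a sum of elements of $\G$ by Proposition~\ref{weights}(3). Every corresponding product has unit corner coefficients, so it lies outside $V$. On the other hand, the sum of an incompatible pair $a,b$ belongs to Case 3 by Proposition~\ref{weights}(2), so $\tau(a)\tau(b)\in V$. Hence no expression for $\lambda$ contains such a pair, and $\lambda\in\M$.
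\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The elements~\eqref{basis} are nonzero, so there are none if $R_\lambda=0$. Otherwise we use induction on $|\lambda|$. By Lemma~\ref{ring} and the induction hypothesis, for $T\ne\emptyset$ the module $\bigcap_{S\in T}V_S(\lambda)$ has as a basis those elements~\eqref{basis} with $p_S\ge1$ for all $S\in T$. So the elements with $\bp\ne0$ span $V(\lambda)$. By inclusion--exclusion and~\eqref{IE}, their number is $\rk V(\lambda)$. They are therefore linearly independent.

If $\lambda\notin\M$, we have $R_\lambda=V(\lambda)$ and are done. If $\lambda\in\M$, any product of the $\tau(a)$ of class $\lambda$ has a unit coefficient at the corner given by Lemma~\ref{key}. It therefore spans a complement of $V(\lambda)$. This proves both assertions.
\end{proof}

\begin{Corollary}\label{minimal}
The ring $R$ is generated by $A$, the $\Delta_S$ and the $\tau(a)$. Every set of homogeneous generators over $A$ contains an element of each class $a\in\G$. If $W$ is infinite, then $R$ is not generated over $A$ by finitely many $W$-orbits.
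\end{Corollary}

\begin{proof}
The first assertion is clear. The quotient $R/V$ is supported on $\M$, and $\ell\ge1$ on $\M\setminus\{0\}$. So its nonzero component of class $a\in\G$ contains no nonzero product of two elements of nonzero class. This gives the second assertion.

If $W$ is infinite, there is $\gamma\in Q_+$ with full support and $\gamma\cdot\alpha\ge0$ for all simple $\alpha$ \cite[Theorem~4.3]{Kac}. By (K2), the classes $\Lambda_1+n\gamma$ with $n\ge0$ are weights. They are distinct and dominant, so they lie in distinct orbits.
\end{proof}

\section{Bilinear equations}\label{section6}

By Proposition~\ref{weights}(2), whether a pair $a,b$ is compatible depends only on $a+b$. So it is compatible exactly when $a+b\in\M$. Expanding in the basis~\eqref{basis}, we get one equation for each ordered pair $a,b\in\G$:
\begin{equation}\label{bil}
\tau(a)\tau(b)=u_{ab}\,\tau[a+b]+\sum_{\bp\ne0,\ a+b-D_\bp\in\M}c_{ab}^\bp\,\tau[a+b-D_\bp]\,\Delta^\bp .
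\end{equation}
The sum is finite and $c_{ab}^\bp\in A$. For a compatible pair, $u_{ab}$ is a unit of $A$. For an incompatible pair, the first term on the right is absent.

\begin{Theorem}\label{pres}
The ring $R$ is presented by the generators $A$, $\Delta_S$ and $\tau(a)$ $(a\in\G)$, subject to the equations~\eqref{bil} and the commutation rules
\begin{gather*}
\tau(a)e^\mu=q^{a\cdot\mu}e^\mu\tau(a),\qquad\Delta_Se^\mu=q^{D_S\cdot\mu}e^\mu\Delta_S,\qquad\tau(a)\Delta_S=\Delta_S\tau(a),\\
\Delta_1\Delta_4=q\Delta_4\Delta_1,\qquad\Delta_S\Delta_{S'}=\Delta_{S'}\Delta_S\quad(\{S,S'\}\ne\{1,4\}),
\end{gather*}
with $\Bbbk$ central.
\end{Theorem}

\begin{Remark}
Modulo $V$, the equations~\eqref{bil} are monomials and binomials of degree two. The term indexed by $\bp$ has $2+\sum_Sp_S(|I_S|-2)$ factors $\tau(\cdot)$. In type $D_5^{(1)}$, therefore, every term is bilinear in the tau functions. In general the correction terms can have other degrees.
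\end{Remark}

\begin{Example}
In type $E_8^{(1)}$, the incompatible pair $H_1-E_7$, $E_7$ gives
\[
\tau(H_1-E_7)\,\tau_7=\tau_{10}\Delta_2+\frac{e_7}{h_1}\tau_{11}\Delta_4,
\]
which is one of the equations in \cite[Corollary~6.2]{MY}. The compatible pair $H_2-E_{10}$, $H_1-E_7$ gives
\[
\tau(H_2-E_{10})\,\tau(H_1-E_7)=q^{-1}\tau(H_1-E_7)\,\tau(H_2-E_{10})+(1-q^{-1})\,\tau_8\tau_9\Delta_2\Delta_3 .
\]
Both are checked using $\tau(H_1-E_7)=(1+z_7)\sigma_1/\tau_7$ and $\tau(H_2-E_{10})=(1+q^{-1}z_{10})\sigma_2/\tau_{10}$.
\end{Example}

The proof rests on an exchange property of weights. Its proof works for the Kac--Moody algebra of any finite simple graph. For permutohedra of type $A$, the corresponding quadratic generation of the toric ideal is in~\cite{CS}. The last step below follows the pattern of the proof of \cite[Proposition~11.2]{Kac}.

\begin{Lemma}\label{conn}
Let $\Lambda^1,\dots,\Lambda^r$ be dominant, and let $X_\mu$ be the set of tuples in $\prod_i\wt(\Lambda^i)$ with sum $\mu$. Any two elements of $X_\mu$ are joined by a chain in $X_\mu$ whose consecutive members differ in at most two entries.
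\end{Lemma}

\begin{proof}
Call two tuples \emph{equivalent} if they are joined by such a chain. Put $\Lambda=\sum_i\Lambda^i$ and $\Sigma=\{\mu\mid X_\mu\ne\emptyset\}$. The set $\Sigma$ inherits the properties (K1), and its elements are nondegenerate for $\Lambda$. We use induction on the number of simple roots in $\mu-\Lambda\in Q_+$. The case $\mu=\Lambda$ is trivial. If $\mu\cdot\alpha<0$ for a simple root $\alpha$, we apply $s_\alpha$ and use the induction hypothesis. So assume that $\mu\ne\Lambda$ is dominant.

Let $J$ be the set of simple roots $\alpha$ with $\mu-\alpha\in\Sigma$. For $\alpha\in J$, let $K_\alpha\subset X_\mu$ consist of the tuples obtained from an element of $X_{\mu-\alpha}$ by adding $\alpha$ to one entry. By (K1), the sets $K_\alpha$ cover $X_\mu$.

\medskip\noindent\emph{Step 1: each $K_\alpha$ is nonempty and lies in one equivalence class.}
Since $(\mu-\alpha)\cdot\alpha\ge2$, every tuple in $X_{\mu-\alpha}$ has an entry that pairs positively with $\alpha$, and we may add $\alpha$ to that entry. Two tuples of $K_\alpha$ obtained from the same tuple differ in at most two entries.

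Suppose two tuples of $X_{\mu-\alpha}$ differ only in the places $i,j$. If a common entry in another place pairs positively with $\alpha$, add $\alpha$ to it in both. Otherwise the sum of the entries $i,j$ pairs positively with $\alpha$, and in each tuple we can add $\alpha$ to one of these two. Either way the results differ only in the places $i,j$. The induction hypothesis for $X_{\mu-\alpha}$ now gives the claim.

\medskip\noindent\emph{Step 2: if $\alpha\ne\beta$ are simple and $\mu-\alpha-\beta\in\Sigma$, then $\alpha,\beta\in J$ and $K_\alpha\cap K_\beta\ne\emptyset$.}
Since $\alpha\cdot\beta\in\{0,1\}$, the class $\mu-\alpha-\beta$ pairs positively with both $\alpha$ and $\beta$. In a tuple with this sum, choose an entry pairing positively with $\alpha$ and one, possibly the same, pairing positively with $\beta$. As $\alpha\cdot\beta\ge0$, we may add $\alpha$ and $\beta$ to these entries in either order. The result lies in $K_\alpha\cap K_\beta$.

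\medskip\noindent\emph{Step 3.}
Fix an equivalence class in $X_\mu$, and let $J'\ne\emptyset$ be the set of $\alpha\in J$ for which $K_\alpha$ lies in it. Suppose there is $\alpha_0\in J\setminus J'$. By (K1), we can pass from $\mu$ to $\Lambda$ within $\Sigma$ by subtracting simple roots one at a time, beginning with $\alpha_0$. Every element of $J'$ occurs in $\mu-\Lambda$, so some element of $J'$ is subtracted along the way. Let $\beta$ be the first. Then
\[
\nu=\mu-\beta-\eta\in\Sigma\qquad\text{for some }0\ne\eta\in Q_+\text{ with }\supp\eta\cap J'=\emptyset .
\]
Choose such an $\eta$ with as few simple roots as possible. By Step 2,
\begin{equation}\label{nolink}
\mu-\beta-\alpha\notin\Sigma\qquad\text{for every simple root }\alpha\notin J'.
\end{equation}
In particular, $\eta$ is not simple. Let $\alpha\in\supp\eta$. By (K1), the minimality of $\eta$ gives $\nu\cdot\alpha\le0$, and~\eqref{nolink} gives $(\mu-\beta)\cdot\alpha\ge0$. Hence $\eta\cdot\alpha\ge0$.

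Let $T$ be a connected component of $\supp\eta$, and let $\eta_T$ be the part of $\eta$ supported on $T$. Then $\eta_T\cdot\alpha\ge0$ for all simple $\alpha$. The inequality is strict when $\alpha$ is outside $T$ and adjacent to it. Writing $\nu=\Lambda+\gamma$ with $\gamma\in Q_+$, we have
\[
0\ge\nu\cdot\eta_T=\Lambda\cdot\eta_T+\gamma\cdot\eta_T .
\]
Both terms on the right are nonnegative, so both vanish. Thus $\Lambda$ is orthogonal to $T$, and no node of $\supp\gamma$ outside $T$ is adjacent to $T$. So $T$ is a connected component of $\supp(\gamma+\eta)$ orthogonal to $\Lambda$. This contradicts the nondegeneracy of $\mu-\beta=\Lambda+\gamma+\eta\in\Sigma$. Hence $J'=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pres}]
Let $\widetilde R$ be the ring with the stated presentation. It is graded by $P$ and maps onto $R$. By Theorem~\ref{main}, it suffices to show that the elements $\tau[\mu]\Delta^\bp$ span $\widetilde R$ over $A$. By the commutation rules, $\widetilde V=\sum_S\widetilde R\Delta_S$ is a two-sided ideal.

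Modulo $\widetilde V$, equation~\eqref{bil} shows that $\tau(a)\tau(b)$ is a unit multiple of $\tau(a')\tau(b')$ whenever $a+b=a'+b'$, and that it vanishes for an incompatible pair. In particular, the letters of a word in the $\tau(a)$ can be permuted at the cost of a unit. Every word of class $\mu$ has exactly $\ell_S(\mu)$ letters from $\G_S$. By Lemma~\ref{conn}, any two words of class $\mu$ are therefore unit multiples of each other modulo $\widetilde V$. If $\mu\notin\M$, one of them contains an incompatible pair, so they all vanish modulo $\widetilde V$. Thus
\[
\widetilde R_\lambda=A\,\tau[\lambda]+\sum_S\widetilde R_{\lambda-D_S}\Delta_S,
\]
with the first term omitted if $\lambda\notin\M$. All the $\tau(a)$ and $\Delta_S$ have positive height by~\eqref{height}. Induction on $|\lambda|$ completes the proof.
\end{proof}

\section{Summary and discussions}\label{section7}

For any numbers of points on the four lines and any $q$, we have obtained:
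\begin{itemize}\itemsep=0pt
\item a tau function for each weight of four fundamental representations, none of them redundant (Proposition~\ref{gen} and Corollary~\ref{minimal});
\item a monomial basis of the solutions of $(x)_\lambda$, $(y)_\lambda$ for every $\lambda$ (Theorem~\ref{main});
\item a complete set of relations (Theorem~\ref{pres}).
\end{itemize}
The following questions are not settled here.
\begin{itemize}\itemsep=0pt
\item The algebra $R/V$ is quadratic. We have not proved that it is Koszul, which would require a higher connectivity version of Lemma~\ref{conn}. The analogous question for permutohedra of type $A$ is raised in \cite[Question~6.12]{CS}.
\item The parameters $h_i,e_k$ are indeterminates, as the commutation relations with the tau variables require. At special values an individual system may acquire extra solutions; compare~\cite{Rains}. For dominant nef $N$ with $N^2>0$ and $\ell(N)>0$ this does not happen, since the proof of Proposition~\ref{ext} gives the dimension~\eqref{rank} for every specialization.
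\item For a non-extremal weight $a$, the element $\tau(a)$ is unique only modulo $V$. Quantum theta functions~\cite{DM} are natural candidates for a canonical choice with positive coefficients.
\end{itemize}

\appendix
\section{Cases $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$}\label{sectionA}

The four configurations of~\cite{MY} and their null roots $\delta$ are as follows.
\[
\begin{array}{c|c|c}
\text{type}&(|I_1|,|I_2|,|I_3|,|I_4|)&\delta\\ \hline
D_5^{(1)}&(2,2,2,2)&D_1+D_2+D_3+D_4\\
E_6^{(1)}&(3,1,3,2)&D_1+2D_2+D_3+D_4\\
E_7^{(1)}&(4,1,4,1)&D_1+2D_2+D_3+2D_4\\
E_8^{(1)}&(6,1,3,1)&D_1+3D_2+2D_3+3D_4
\end{array}
\]
The level of $\Lambda_S$ is the coefficient of $D_S$ in $\delta$. When it equals $1$, the description of the weights of a basic representation \cite[\S12.6]{Kac} gives
\[
\G_S=\{E+n\delta\mid E\in W\Lambda_S,\ n\ge0\},\qquad g(E+n\delta)=n .
\]
So each tau function $\tau(E)$ of level one is the first member of a sequence of generators, one in each genus.

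In type $E_8^{(1)}$, the further variables $\tau_{1,10}$, $\tau_{1,11}$, $\tau_{2,1}$, $\tau_{2,7}$ of \cite[Section~6]{MY} are $\Delta_2$, $\Delta_4$, $\tau_2\cdots\tau_6\Delta_1$, $\tau_8\tau_9\Delta_3$. All the tau functions considered there thus lie in the subring generated by $A$, the $\Delta_S$ and the $\tau(E)$ with $E\in\E$. By Corollary~\ref{minimal}, this subring is proper.

The first missing generator of level one has class $E_1+\delta$. The module $L_{E_1+\delta}$ has rank two, with basis $F_{E_1+\delta}$ and $x^3y$. This is the auxiliary class in the proof of \cite[Proposition~5.1]{MY}, where the quantum $E_8$ curve is obtained by imposing $e^\delta=1$. That curve is therefore a specialization of the genus one member of the sequence $\tau(E_1+n\delta)$.

\end{document}
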